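# A short proof that periodic orbits near a homoclinic corner are unstable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simpson showed that all multi-round periodic orbits near a homoclinic corner of a continuous piecewise-smooth planar map are unstable. We derive this from one mean value inequality and one supremum, together with a compactness argument that locates the orbits. The proof uses no matrix products, eigenvalues, asymptotic expansions or invariant cones. It is uniform in the number of rounds and includes orbits that meet the switching manifold.

## 1. Introduction

A homoclinic corner occurs when a kink in the unstable manifold of a saddle touches its stable manifold. It is the piecewise-smooth analogue of a homoclinic tangency. A dissipative tangency creates stable periodic orbits. The main theorem of Simpson [1, Theorem 1] says that a corner does not.

**Previous work.** The only proof I know is Simpson's. It expands the Jacobian matrix of each round and estimates the trace of a product of $q$ such matrices. Two points are left open there. The error term is not shown to be uniform in $q$, as the theorem requires. Also, an eigenvalue test does not by itself settle the stability of an orbit that meets a switching manifold (see [2]).

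The usual tool for such difficulties is an invariant expanding cone. Misiurewicz [3] used cones for the Lozi map, and Glendinning and Simpson [4, §5] used them to prove instability of periodic orbits in a parameter regime of the border-collision normal form. That method requires constructing a cone, proving invariance and expansion, and iterating.

**What is new.** We suppose that a second orbit stays close to the periodic one, and show that a suitable supremum $M>0$ of their separation satisfies $M<M$.

- The number of rounds never enters the argument.
- It gives Lyapunov instability directly, also on the switching manifold.
- It needs only $C^1$ pieces and a corner whose two sides are transverse to the stable manifold. It does not use dissipativity or a generic unfolding.

The ingredients are classical. Controlling an orbit segment by one coordinate at each end is the idea of Shilnikov's cross coordinates [5]. Supremum estimates for bounded solutions go back to Perron [6]. As in [4], we follow a finite displacement in order to handle the switching manifold.

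Section 3 is the whole proof. Section 4 independently reproves Simpson's companion theorem on border collisions. The appendix shows that his printed hypothesis must be read with two conventions, since the statement is otherwise false.

## 2. Setting and statement

Let $f=f_\xi$ be a family of self-maps of a planar domain, jointly continuous in the point and the real parameter $\xi$. We use the following standing assumptions of [1], with less smoothness.

**(S1) The saddle.** There is a bounded open convex set $N$, with $\overline N$ in the domain, that contains $(0,0)$, $(1,0)$ and $p=(0,1)$. On $N$, and hence on $\overline N$,
$$f(x,y)=(\lambda x,\sigma y).$$
Here $\lambda,\sigma$ depend on $\xi$, and their values at $\xi=0$ satisfy $0<\lambda_0<1<\sigma_0$.

**(S2) The corner.** We have $f_0^r(p)=(1,0)$, and near $(p;0)$
$$f^r=T^-\ \text{ on } \{y\le g(x;\xi)\},\qquad f^r=T^+\ \text{ on } \{y\ge g(x;\xi)\}.$$
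We call these two closed sets the *sides*. The function $g$ is continuous, with $g(0;0)=1$. The maps $T^\pm=(F^\pm,G^\pm)$ are $C^1$ on a full neighbourhood of $(p;0)$, and
$$b^\pm:=\partial_yG^\pm(p;0)\ne0 .$$

The homoclinic orbit is $p_n=(0,\sigma_0^n)$ for $n\le0$ and $p_n=f_0^n(p)$ for $n\ge 0$. It tends to the origin, so $p$ is not periodic. Also, $p_n\in N$ unless $0<n<r$.

Put $N_1=N\cap\{x,y>0\}$. As in Simpson's proof, an *excursion* is a block of $r$ consecutive points of an orbit that starts in $N_1$ and has a point outside $N_1$. A *$q$-round* periodic orbit consists of $q$ excursions separated by runs of points in $N_1$.

A periodic orbit through $z$ is *stable* if $\sup_{n\ge0}|f^n(w)-f^n(z)|\to0$ as $w\to z$, and *unstable* otherwise. This is Lyapunov stability.

The last hypothesis says that there are no intersections other than those on the orbit of $p$.

**(H)** If $y>0$, $(0,y)\in\overline N$, and $f_0^r(0,y)$ is a point of $\overline N$ on the $x$-axis, then $y$ is an integer power of $\sigma_0$.

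> **Theorem 1.** Assume (S1), (S2) and (H). There exist $k\ge1$ and $\varepsilon>0$ such that, for all $q\ge1$ and $|\xi|<\varepsilon$, every $q$-round periodic orbit of $f_\xi$ with at least $k$ points between consecutive excursions is unstable.

**Relation to the printed hypothesis.** Simpson's proof uses (H), which he infers from
$$f_0^r(0,y)\notin E^s\quad\text{for }1<y<\sigma_0, \tag{H$_0$}$$
where $E^s$ is the stable axis. This inference needs two conventions.

1. $E^s$ is the whole $x$-axis. In [1] the origin is omitted, which makes no difference if $f_0$ is injective.
2. $N$ does not extend up the $y$-axis beyond $f_0(p)=(0,\sigma_0)$. One can always choose $N$ this way.

With these conventions, (H$_0$) implies (H). Indeed, suppose $y$ violates (H). Then $y<\sigma_0$, so $f_0^j(0,y)=(0,y')$ with $1<y'<\sigma_0$ for some $j\ge0$. Thus $f_0^r(0,y')=f_0^j(f_0^r(0,y))$ lies on the $x$-axis, contrary to (H$_0$).

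So Theorem 1 contains Simpson's theorem. The appendix shows that his statement fails if either convention is dropped.

## 3. Proof of Theorem 1

### Step 1. One inequality

Choose an open disc $D$ about $p$ and $\varepsilon>0$ such that the first derivatives of $T^\pm$, and $1/\partial_yG^\pm$, are bounded on $D\times(-\varepsilon,\varepsilon)$.

Suppose two points of $D$ on the same side differ by $(u,v)$, and their images under $f^r$ differ by $(u',v')$. The mean value theorem, applied to each component, gives
$$u'=\alpha u+\beta v,\qquad v'=au+bv,$$
with $\alpha,\beta,a,1/b$ bounded. Solving for $v$ and substituting in $u'$ gives
$$|v|+|u'|\le C\,(|u|+|v'|), \tag{1}$$
where $C$ is independent of the points and of $\xi$.

Fix $K$ with $C(\lambda_0^K+\sigma_0^{-K})<1$. Shrink $\varepsilon$ so that $0<\lambda<1<\sigma$ and $C(\lambda^K+\sigma^{-K})<1$ for $|\xi|<\varepsilon$. Since $p$ is not periodic for $f_0$, we may shrink $D$ and $\varepsilon$ so that no orbit returns to $D$ in fewer than $r+K$ steps.

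### Step 2. One supremum

*Let $|\xi|<\varepsilon$, and let $\Gamma$ be a periodic orbit, other than the origin, such that*
$$\text{every point of }\Gamma\setminus N\text{ is }f^j(z)\text{ for some }z\in\Gamma\cap D\text{ and }0<j<r. \tag{$*$}$$
*Then $\Gamma$ is unstable.*

The only periodic orbit of the linear map is the origin. So $\Gamma$ leaves $N$, and by $(*)$ it meets $D$. Let $z_0,z_1,\dots$ be its successive visits to $D$. Then $z_{i+1}=f^{r+k_i}(z_i)$ with $k_i\ge K$. By $(*)$, the last $k_i$ of these steps start in $N$, so they are linear.

Suppose $\Gamma$ is stable, and displace $z_0$ vertically by a small nonzero amount. The displaced orbit stays as close to the original as we wish. Since $\Gamma$ is finite, we may assume that the displaced orbit is in $N$ whenever the original is. Likewise, we may assume that its point $w_i$ corresponding to $z_i$ lies in $D$, on the same side as $z_i$. (If $z_i$ is on the switching curve, it belongs to both sides.)

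Put $(u_i,v_i)=w_i-z_i$ and $(u_i',v_i')=f^r(w_i)-f^r(z_i)$. The vertical displacement and the linear steps give
$$u_0=0,\qquad u_{i+1}=\lambda^{k_i}u_i',\qquad v_i'=\sigma^{-k_i}v_{i+1}. \tag{2}$$
The number
$$M=\sup_{i\ge0}\,\bigl(|v_i|+|u_i'|\bigr)$$
is finite by stability, and positive because $v_0\neq0$. By (2), $|u_i|\le\lambda^KM$ and $|v_i'|\le\sigma^{-K}M$ for every $i$. Hence (1) gives
$$M\le C(\lambda^K+\sigma^{-K})\,M<M,$$
a contradiction.

### Step 3. Locating the orbits

*For $k$ large and $\varepsilon$ small, every orbit in Theorem 1 satisfies $(*)$.*

Otherwise there is a sequence of such orbits, with $k\to\infty$ and $\xi\to0$, each having a point that violates $(*)$. Index each orbit by $n\in\mathbb Z$ so that the excursion containing this point starts at time $0$.

Every point of these orbits is at most $r$ iterates from $N$, so they all lie in one compact set. Pass to a diagonal subsequence along which the offending point occurs at a fixed time $t$ and the orbits converge pointwise to an orbit $(\zeta_n)$ of $f_0$. Then
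$$\zeta_t\notin N,\qquad \zeta_n\in\overline N\ \text{ for } n\le0\text{ and for }n\ge r .$$

Since $f_0$ is a linear saddle on the bounded set $\overline N$, the point $\zeta_0=(0,y)$ is on the $y$-axis and $\zeta_r$ is on the $x$-axis. We have $y\ge0$ because excursions start in $N_1$, and $y\ne0$ because $\zeta_t\notin N$. By (H), $y=\sigma_0^m$ for some integer $m$. Thus $\zeta_n=p_{n+m}$ for all sufficiently negative $n$, and therefore for all $n$.

As $p_{t+m}\notin N$, the integer $j=t+m$ satisfies $0<j<r$. The point $j$ steps before the offending one converges to $\zeta_{-m}=p$, so it eventually lies in $D$. This contradicts the choice of the offending point.

Steps 2 and 3 prove Theorem 1. ∎

### Remarks

**Multipliers.** The orbits are also unstable in the eigenvalue sense. Suppose $\Gamma$ satisfies $(*)$ and visits $D$ exactly $q\ge1$ times per period, never on the switching curve. In Step 1, arrange that $C(\lambda^K+2\sigma^{-K})<1$. The images of a vertical tangent vector at $z_0$ satisfy (1) and (2). If both multipliers had modulus less than $2^q$, then
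$$M=\sup_i2^{-i}(|v_i|+|u_i'|)$$
would be finite and positive, with $M\le C(\lambda^K+2\sigma^{-K})M<M$. So some multiplier has modulus at least $2^q$.

**The role of (H).** Step 2 does not use (H), so orbits that follow the corner are unstable whatever other intersections exist. Step 3 uses (H) only at a limit of starting points of excursions. If excursions are allowed to start outside $N_1$, the same proof works with (H) imposed for $(0,y)\in f_0(\overline N)$.

## 4. The border collisions

For completeness we also prove [1, Theorem 2]. Besides (S1) and (S2), assume as in [1] that $T^\pm,g,\lambda,\sigma$ are at least $C^2$, that $\lambda_0\sigma_0<1$ and $b^-b^+<0$, and that
$$c:=\frac{d}{d\xi}\Big|_{\xi=0}G^\pm\bigl(0,g(0;\xi);\xi\bigr)\neq0 .$$
The number $c$ does not depend on the sign, because $T^+=T^-$ on the switching curve. Put $\Delta^\pm=\det DT^\pm(p;0)$. Below, $\lambda$ and $\sigma$ are evaluated at the parameter in question.

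> **Theorem 2.** For large $k$, two single-round orbits of period $k+r$ collide on the switching curve at
> $$\xi_k=\sigma^{-k}/c+O(\lambda^k)+O(\sigma^{-2k}).$$
> For $\xi$ near $\xi_k$, they exist exactly when $b^-c\,(\xi-\xi_k)\ge0$. For $\xi=O(\sigma^{-k})$, their multipliers are
> $$b^\pm\sigma^k+O(1)\qquad\text{and}\qquad(\Delta^\pm/b^\pm)\lambda^k+O(\lambda^k\sigma^{-k}).$$

*Proof.* Treat $\ell=\lambda^k$ and $\mu=\sigma^{-k}$ as independent small parameters. The fixed point equations for $\operatorname{diag}(\lambda^k,\sigma^k)\circ T^\pm$ are
$$x-\ell F^\pm=0,\qquad G^\pm-\mu y=0 .$$
At $\xi=\ell=\mu=0$ they have the solution $p$, with Jacobian determinant $b^\pm\ne0$. The implicit function theorem gives a locally unique $C^2$ solution $z^\pm(\xi,\ell,\mu)$.

Let $\eta=y-g(x;\xi)$, and let $\eta^\pm$ be its value at $z^\pm$. Taylor's formula gives $G^\pm=b^\pm\eta+c\xi+O(|x|+\eta^2+\xi^2)$. At the solution we have $x=O(\ell)$, while $y-1$ and $\eta$ are $O(|\xi|+|\ell|+|\mu|)$. Therefore
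$$b^\pm\eta^\pm=\mu-c\xi+O(|\ell|+\mu^2+\xi^2). \tag{3}$$
In particular, $\eta^\pm(\xi,0,0)$ has a simple zero at $\xi=0$, with slope $-c/b^\pm$.

Now substitute $\ell=\lambda(\xi)^k$ and $\mu=\sigma(\xi)^{-k}$. These functions tend to zero in $C^1$ on a fixed small interval about $0$. So for large $k$, $\eta^\pm$ is strictly monotone there, its slope has the sign of $-c/b^\pm$, and it has exactly one zero, which tends to $0$ as $k\to\infty$.

A solution on the switching curve solves both systems. By uniqueness, $z^+=z^-$ there, so the two zeros are the same number $\xi_k$. Equation (3) gives first $\xi_k=O(\ell+\mu)$, and then the stated formula.

The point $z^\pm$ is on its own side when $\pm\eta^\pm\ge0$. Since $b^-b^+<0$, both conditions read $b^-c(\xi-\xi_k)\ge0$. The intermediate points $(\lambda^jF^\pm,\sigma^{j-k}y)$, $0\le j\le k$, have positive coordinates and lie close to the union of the two unit segments on the axes. They therefore lie in $N_1$, so these solutions are orbits of $f$.

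Finally, if $\xi=O(\sigma^{-k})$, then $z^\pm-p=O(\sigma^{-k})$ because $\lambda\sigma<1$. The Jacobian of the return map has trace $b^\pm\sigma^k+O(1)$ and determinant $\lambda^k\sigma^k(\Delta^\pm+O(\sigma^{-k}))$. The determinant is bounded, so the smaller eigenvalue is bounded. The larger is thus the trace plus $O(1)$, and dividing the determinant by it gives the smaller. ∎

## Appendix. Neither convention can be dropped

Take $r=3$. Define $f_\xi$ by the following table, interpolating affinely in $y$ across the gaps.

| Height | $y\le 7/2$ | $y=4$ | $y=9/2$ | $5\le y\le8$ | $y\ge9$ |
|---|---|---|---|---|---|
| $f_\xi(x,y)$ | $(x/4,\,2y)$ | $(1,\,x+\xi)$ | $(0,10)$ | $P$ | $(1,\xi)$ |

Consider two cases:

- **(a)** $P=(\xi,\xi)$ and $N=(-2,2)\times(-1,2)$;
- **(b)** $P=(0,10)$ and $N=(-2,2)\times(-1,7/2)$.

Both maps are continuous and piecewise polynomial. At $\xi=0$ they have the corner orbit
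$$(0,1)\mapsto(0,2)\mapsto(0,4)\mapsto(1,0).$$
Here $\lambda\sigma=1/2$, $g\equiv1$, $G^\pm(x,1;\xi)=x/16+\xi$, $b^-=-56$ and $b^+=80$. So all the genericity conditions of [1] hold.

For $1<y<2$, the point $f_0^2(0,y)$ has nonnegative abscissa, has height in $(0,7]$, and is not $(0,4)$. By the table, its image has positive height or, in case (a) only, is the origin. Thus case (a) obeys convention 2 and satisfies (H$_0$) with the origin omitted from $E^s$. Case (b) satisfies (H$_0$) with the whole axis, but violates convention 2.

For every large $k$ there is nevertheless a single-round periodic orbit with $k$ points between excursions.

- In case (a), take $\xi=3\cdot2^{-k-1}$ and the orbit of $(\xi,\xi)$. Its excursion has heights $3/2,\,3,\,6$.
- In case (b), take $\xi=3\cdot2^{-k}$ and the orbit of $(1,\xi)$. Its excursion has heights $3,\,6,\,10$.

Both orbits are asymptotically stable, because $f_\xi$ is constant near their point of height $6$. In each case the orbit follows an extra homoclinic connection of the kind that Simpson's hypothesis was meant to exclude, and that (H) does exclude.
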